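\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Ru}{\operatorname{R_u}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title[Generic stabilizers and \'etale representations]{Generic stabilizers of prehomogeneous modules and \'etale representations with exceptional factors}
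\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G05; Secondary 11S90, 14L30, 32M10}

\begin{document}

\begin{abstract}
A representation of a complex linear algebraic group is prehomogeneous if it has an open orbit, and \'etale if moreover the stabilizers on this orbit are finite. Our main result is that passing to generic stabilizers is a transitive operation, up to unipotent extensions: every reductive subgroup that is reached from a connected group $G$ by repeatedly taking generic stabilizers of prehomogeneous modules is the generic stabilizer of a single affine representation of a group $G\ltimes U$ with $U$ unipotent. From this we obtain a recursive description, up to solvable extensions, of the Levi subgroups of the generic stabilizers of all prehomogeneous modules for connected groups. Finally, we answer a question of Burde, Globke and Minchenko by showing that a reductive group with an \'etale module has no exceptional simple factor. The case of $\G_2$ shows that the unipotent radical in the main result cannot be avoided.
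\end{abstract}

\maketitle

\section*{Introduction}

A \emph{prehomogeneous module} for an algebraic group $G$ is a rational $G$-module $V$ that contains a Zariski-open orbit. The stabilizer $H$ of a point in this orbit is a \emph{generic stabilizer}. The module is \emph{\'etale} if $H$ is finite, and \emph{super-\'etale} if $H$ is trivial. The same terms are used for affine representations. An affine \'etale representation endows $G$ with a left-invariant flat torsion-free connection, and the question which groups carry such connections goes back to Milnor \cite{Milnor77}, see Burde \cite{Burde06} for a survey. The groups with a super-\'etale module are the flattenable groups of Popov \cite{Popov13}.

Sato and Kimura \cite{SK77} classified the irreducible prehomogeneous modules for connected groups. For reducible modules there are lists for reductive groups with few simple factors \cite{Kimura03}, and there are constructions of particular \'etale families \cite{BGM19,DGO21}. The basic tool in this area takes a module apart: one fixes a generic point in a quotient module and lets its stabilizer act on the fiber. This produces a descending sequence of generic stabilizers. Rubenthaler \cite{Rub11} used such sequences to decompose the regular prehomogeneous modules of reductive groups.

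For a structure theory one needs to know which sequences can be put together again. Suppose that $H$ is a generic stabilizer of $(G,V)$, and that $W$ is a prehomogeneous $H$-module. If $W$ happens to be a $G$-module, then $V\oplus W$ is prehomogeneous. But usually the action on $W$ does not extend to $G$. Our main result, Theorem \ref{thm:main}, says that this obstacle is always removed by a unipotent extension:

\emph{Let $G=H_0\supseteq H_1\supseteq\dots\supseteq H_r$, where $G$ is connected, $H_r$ is reductive, and each $H_{i+1}$ is a generic stabilizer of a prehomogeneous $H_i$-module. Then there is a unipotent group $U$ such that a semidirect product $G\ltimes U$ has a prehomogeneous affine representation with generic stabilizer $H_r$.}

One more factor $\GL_1$ makes the representation linear. No classification enters the proof, and the intermediate groups may be disconnected and non-reductive. In Section \ref{sec:classification} we combine the theorem with its converse. The outcome is a description of the reductive generic stabilizers of all prehomogeneous modules, in which only irreducible modules of reductive groups appear:

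\emph{A reductive subgroup $K$ of a connected group $G$ is the image of a generic stabilizer of a prehomogeneous module for some $G\ltimes R$, with $R$ connected and solvable, if and only if $K$ is reached from a Levi subgroup of $G$ by repeating two operations: passing to a Levi subgroup of the stabilizer of a point with open orbit in the projective space of an irreducible module, and passing to the kernel of a surjective character.}

In particular, up to unipotent extensions, the existence of an affine \'etale representation depends on the Levi subgroup alone (Corollary \ref{cor:radical}). This should be compared with Benoist's nilpotent groups that have no such representation \cite{Benoist95}. We also obtain \'etale modules whose generic stabilizer is a dihedral group of order $2m$, for any odd $m$.

It is natural to ask whether all this can be done within the class of reductive groups. Burde, Globke and Minchenko \cite{BGM19} constructed \'etale modules for reductive groups with a factor $\Sp_n$ or $\SO_n$, and asked whether exceptional factors are possible. They excluded $\F_4$ and $\E_8$, and left $\G_2$, $\E_6$ and $\E_7$ open. In Section \ref{sec:exceptional} we settle this question:

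\emph{A simple Lie algebra is an ideal in the Lie algebra of a reductive group with an \'etale module if and only if it is of classical type.}

On the other hand, three steps lead from $\G_2\times\GL_1^3$ to a finite group. So the main result becomes false if $U$ is replaced by a reductive group.

Let us point out what is not achieved here. We do not classify the \'etale modules of reductive groups. Also, the description in Section \ref{sec:classification} is a recursion rather than a list, and the tables in \cite{SK77} cover only those of its steps that start from a connected group.

\subsection*{Notations and conventions}

Algebraic groups are linear and defined over $\CC$. They are not assumed to be connected, and this also applies to reductive groups. Modules for groups are rational and finite-dimensional unless stated otherwise. We write $G^\circ$ for the identity component and $\Ru(G)$ for the unipotent radical of $G$. The group $\Sp_n$ acts on $\CC^{2n}$, and $\Gr_k(A)$ is the Grassmannian of $k$-dimensional subspaces of $A$.

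A \emph{Levi subgroup} of $G$ is a reductive subgroup $K$ with $G=K\ltimes\Ru(G)$. By Mostow \cite{Mostow56}, Levi subgroups exist and are conjugate, and every reductive subgroup lies in one of them. A surjective homomorphism maps Levi subgroups onto Levi subgroups.

A \emph{unipotent extension} of $G$ is a semidirect product $G\ltimes U$ with $U$ unipotent, and a \emph{solvable extension} is a semidirect product $G\ltimes R$ with $R$ connected and solvable. The projection to $G$ is denoted by $p$. A unipotent extension of a unipotent extension of $G$ is again one of $G$.

\section{Preliminaries on prehomogeneous affine representations}\label{sec:prelim}

In this section, $G$ is a connected group with a prehomogeneous affine representation on $V$. We fix a point $o$ in the open orbit $\Omega$ and put $H=G_o$.

The space $V$ is an invariant affine hyperplane in a $G$-module $\wh V=V\oplus\CC$. If $\GL_1$ acts on $\wh V$ by scalars, then $\wh V$ is a prehomogeneous module for $G\times\GL_1$ with generic stabilizer $H\times\{1\}$. We call it the \emph{homogenization} of $V$.

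We often use the following consequence of counting dimensions. Let $G$ act on a product $V\times B$ with a vector space $B$, such that the projection to $V$ is equivariant. Then the $G$-orbit of $(o,b)$ is open if and only if its $H$-orbit is open in $\{o\}\times B$.

\begin{lemma}\label{lem:sections}
\leavevmode
\begin{enumerate}
\item[\rm (1)] Every $H$-module is a quotient of the restriction of a $G$-module.
\item[\rm (2)] Let $N$ be an $H$-submodule of a $G$-module $B$, and let
\[
\mathcal N=\{a\in B\otimes\CC[V] \mid a(go)\in gN \text{ for all } g\in G\}.
\]
Then $\mathcal N$ is a $G$-stable $\CC[V]$-submodule, its elements take all values in $N$ at $o$, and $(B\otimes\CC[V])/\mathcal N$ is locally free at $o$ with fiber $B/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be an $H$-module. Every element of $M$ is the value at $o$ of a section of the bundle $G\times_HM\to\Omega$ over a principal open neighborhood $\{f\neq0\}\subseteq\Omega$ of $o$. After multiplication by a power of $f$, this section extends to $\Omega$. The space of all sections over $\Omega$ is a union of finite-dimensional $G$-modules. Hence one of these is mapped onto $M$ by evaluation at $o$, which proves (1).

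The spaces $gN$ form a subbundle of $\Omega\times B$. By clearing denominators, we see that the localization of $\mathcal N$ at $o$ consists of all germs of sections of this subbundle. This proves (2).
\end{proof}

\begin{lemma}\label{lem:affine}
If $\Ru(H)\subseteq\Ru(G)$, then $\Omega=\{f\neq0\}$ for a polynomial $f$, and $f(gv)=\chi(g)f(v)$ for a character $\chi$ of $G$.
\end{lemma}

\begin{proof}
The image of $H$ in $G/\Ru(G)$ is reductive, so $G/H\Ru(G)$ is affine. Over this variety, $G/H$ is a homogeneous bundle with fiber $\Ru(G)/(H\cap\Ru(G))$. The fiber is affine, hence so is $\Omega$. Therefore $V\setminus\Omega$ is empty or a hypersurface, and we take for $f$ its reduced equation.
\end{proof}

\section{Linearization of polynomial extensions}\label{sec:linear}

The actions that we construct are at first only polynomial. Let $G$ act affinely on $V$, and let $B$ be a $G$-module. A \emph{polynomial extension} of $V$ by $B$ is an action of $G$ on $V\times B$ of the form
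\begin{equation}\label{eq:ext}
g(v,b)=(gv,\ gb+c(g,v)),
\end{equation}
where $c:G\times V\to B$ is a morphism. Its \emph{degree} is the degree of $c$ in $v$. With the notation $c_g(v)=c(g,g^{-1}v)$, formula \eqref{eq:ext} defines an action precisely when
\begin{equation}\label{eq:cocycle}
c_{gh}=c_g+g\cdot c_h\quad\text{in } B\otimes\CC[V].
\end{equation}
An extension of degree at most $1$ is an affine representation. We lower the degree by adding variables and dividing them out again by translations. This is an equivariant relative of Higman's trick for linearizing polynomial matrices \cite{Higman40}.

\begin{prop}\label{prop:linear}
For every polynomial extension $V\times B$ there are a unipotent extension $G\ltimes U$, an affine representation $\wt V$ of it, and a surjective morphism $q:\wt V\to V\times B$, such that $q$ is equivariant with respect to $p$ and $U$ acts simply transitively on every fiber of $q$.
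\end{prop}

\begin{proof}
We use induction on the degree $d$, and may assume $d\geq2$. For a polynomial map $F:V\to B$ of degree at most $d$, put
\[
(\delta F)(x,v)=F(v)+\tfrac1d\,(DF)_v(x-v),\qquad x,v\in V.
\]
This expression is affine in $x$, and by Euler's identity it has degree at most $d-1$ in $v$. Moreover, $(\delta F)(v,v)=F(v)$. Let $B'$ be the $G$-module of affine maps $V\to B$, and regard $\delta F$ as the element $v\mapsto(\delta F)(\cdot,v)$ of $B'\otimes\CC[V]$. As $G$ acts affinely on $V$, the linear map $\delta$ is $G$-equivariant. So the elements $\delta c_g$ satisfy \eqref{eq:cocycle}, and they define a polynomial extension $V\times B'$ of degree at most $d-1$. The surjective map
\[
q':V\times B'\to V\times B,\qquad (v,\beta)\mapsto(v,\beta(v)),
\]
is $G$-equivariant.

Let $U'$ be the $G$-module of linear maps from the direction space of $V$ to $B$. As a vector group, it acts on $V\times B'$ by
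\[
u(v,\beta)=\bigl(v,\ \beta+u(\,\cdot-v)\bigr).
\]
This action is simply transitive on the fibers of $q'$, and conjugation by $g\in G$ takes the transformation $u$ to the transformation $g\cdot u$. So $G\ltimes U'$ acts on $V\times B'$. Since $u(\,\cdot-v)$ has degree at most $1$ in $v$, this is a polynomial extension of degree at most $d-1$ for the group $G\ltimes U'$. Apply the induction hypothesis to it, and compose the resulting morphism with $q'$.
\end{proof}

\begin{cor}\label{cor:linear}
Suppose that $G$ has an open orbit with stabilizer $H$ in a polynomial extension. Then a unipotent extension of $G$ has a prehomogeneous affine representation with a generic stabilizer that $p$ maps isomorphically onto $H$.
\end{cor}

\begin{proof}
The preimage under $q$ of an orbit is an orbit, and the stabilizer of any $x\in\wt V$ is mapped isomorphically onto that of $q(x)$.
\end{proof}

\section{Prehomogeneous representations from chains of stabilizers}\label{sec:chains}

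A \emph{chain} in $G$ is a sequence of subgroups $G=H_0\supseteq H_1\supseteq\dots\supseteq H_r$ in which every $H_{i+1}$ is a generic stabilizer of a prehomogeneous $H_i$-module. We first realize the last member of a chain up to a unipotent error, and then remove the error.

\subsection{Realization up to a unipotent group}

\begin{lemma}\label{lem:step}
Let $G$, $V$, $H$ be as in Section \ref{sec:prelim}, and let $H'$ be a generic stabilizer of a prehomogeneous $H$-module $W$. Then a unipotent extension of $G$ has a prehomogeneous affine representation with a generic stabilizer that $p$ maps onto $H'$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sections}, we can write $W=B/N$ with a $G$-module $B$, and there is a finite-dimensional $G$-submodule $A\subseteq\mathcal N$ with $\{a(o)\mid a\in A\}=N$. The formulas
\[
g(v,b)=(gv,gb),\qquad a(v,b)=(v,b+a(v))
\]
define a polynomial extension $V\times B$ for the group $G\ltimes A$. The stabilizer of $o$ in this group is $H\ltimes A$, and the orbits of $A$ in the fiber $B$ over $o$ are the cosets of $N$. Let $w\in W$ be a point of the open orbit with stabilizer $H'$, and let $b\in B$ be a lift of $w$. Then the orbit of $b$ under $H\ltimes A$ is the preimage of $Hw$, which is open, and the stabilizer of $b$ projects onto $H'$. Now apply Corollary \ref{cor:linear}.
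\end{proof}

The map from the new stabilizer to $H'$ has a unipotent kernel, which comes from the elements of $A$ that vanish at $o$.

\subsection{Removing the unipotent radical of the stabilizer}

To avoid creating further kernels, we need quotients $B/N$ in which $N$ is also a $G$-module. They exist because the restriction from the representation ring of $G$ to that of a generic stabilizer is surjective. This is an instance of localization and homotopy invariance in Thomason's equivariant K-theory \cite{Thomason87}. We prove the case that we need.

\begin{lemma}\label{lem:K}
Let $G$, $V$, $H$ be as in Section \ref{sec:prelim}, with $\Ru(H)\subseteq\Ru(G)$. If $M$ is an $H$-module on which $\Ru(H)$ acts trivially, then there are $G$-modules $A$, $B$ with $B\cong M\oplus A$ as $H$-modules.
\end{lemma}

\begin{proof}
Let $K$ be a Levi subgroup of $H$, and let $S=\CC[\wh V]$. Lemma \ref{lem:sections}, applied to the homogenization of $V$, yields a finitely generated graded $S$-module $\mathcal M$ with a compatible $G$-action, which is locally free at $o$ with fiber $M$. Any finitely generated graded $S$-module with a compatible $G$-action is a quotient of $B_0\otimes S$, where the $G$-module $B_0$ is a sum of finitely many of its homogeneous components. By Hilbert's syzygy theorem, we thus get a $G$-equivariant exact sequence of graded modules
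\[
0\longrightarrow\mathcal F\longrightarrow B_{n-1}\otimes S\longrightarrow\dots\longrightarrow B_0\otimes S\longrightarrow\mathcal M\longrightarrow0,
\]
where $\mathcal F$ is free over $S$.

The fiber $B_n$ of $\mathcal F$ at $0\in\wh V$ is a $G$-module. As $K$ is reductive, the map $\mathcal F\to B_n$ has a graded $K$-equivariant linear section. By Nakayama's lemma, this section induces a $K$-equivariant isomorphism $B_n\otimes S\cong\mathcal F$. All terms of our sequence are locally free at $o$, so the sequence of fibers at $o$ is exact. It is a sequence of $K$-modules, and it splits. Hence
\[
\bigoplus_{i\text{ even}}B_i\ \cong\ M\oplus\bigoplus_{i\text{ odd}}B_i
\]
as $K$-modules. This remains true if each $B_i$ is replaced by the sum of its composition factors under $G$. Then $\Ru(G)$ acts trivially on all $B_i$. So $\Ru(H)$ acts trivially on both sides, and we have an isomorphism of $H$-modules.
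\end{proof}

Let $H=K\ltimes R$ with $K$ reductive and $R$ unipotent. The vector group $M=R/[R,R]$ is an $H$-module with trivial action of $R$, and the map
\[
z:H\to M,\qquad z(rk)=r[R,R]\quad(r\in R,\ k\in K),
\]
satisfies $z(hh')=z(h)+hz(h')$. So $H$ acts affinely on $M$ by
\begin{equation}\label{eq:translation}
h*m=hm+z(h).
\end{equation}
This action is transitive, and the stabilizer of $0$ is $K\ltimes[R,R]$.

\begin{prop}\label{prop:remove}
Let $G$, $V$, $H$ be as in Section \ref{sec:prelim}, with $\Ru(H)\subseteq\Ru(G)$, and let $K$ be a Levi subgroup of $H$. Then a unipotent extension of $G$ has a prehomogeneous affine representation with a generic stabilizer that $p$ maps isomorphically onto $K$.
\end{prop}

\begin{proof}
Let $R=\Ru(H)$, and assume $R\neq\{1\}$. It suffices to find a generic stabilizer that is mapped isomorphically onto $K\ltimes[R,R]$. Indeed, its unipotent radical then lies in $p^{-1}(\Ru(G))$, which is the unipotent radical of the extension, and we can use induction on $\dim R$.

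Let $M$ and $z$ be as above, and write $B=M\oplus A$ as in Lemma \ref{lem:K}. Formula \eqref{eq:translation} defines an affine action of $H$ on $B$. The associated homogeneous bundle over $\Omega$ is a torsor under the vector bundle $G\times_HB\cong\Omega\times B$. By Lemma \ref{lem:affine}, $\Omega=\{f\neq0\}$ is affine, so the torsor has a section $s$. After adding a constant, we may assume that $s(o)$ is the point $0$ of the fiber $B$. We use $s$ to identify the torsor with $\Omega\times B$. The action of $G$ then reads
\[
g(v,b)=(gv,\ gb+c(g,v)),\qquad c(g,v)=gs(v)-s(gv),
\]
and $c(h,o)=z(h)$ for $h\in H$.

The inclusion $\iota:A\to B$ is $H$-equivariant. Hence $\varphi(go)=g\iota g^{-1}$ defines an equivariant morphism $\varphi:\Omega\to\Hom(A,B)$, and the formula
\[
a(v,b)=(v,\ b+\varphi(v)a)
\]
extends our action to $G\ltimes A$. For $a\in A$ and $h\in H$, the product $ah$ sends $(o,0)$ to $(o,z(h)+\iota a)$. As $B=M\oplus A$, it follows that $G\ltimes A$ is transitive on $\Omega\times B$, and that the stabilizer of $(o,0)$ is $K\ltimes[R,R]$.

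It remains to remove the poles of $c$ and $\varphi$. In the coordinate $b'=f(v)^kb$, the action is given by
\begin{align*}
g(v,b')&=\bigl(gv,\ \chi(g)^kgb'+f(gv)^kc(g,v)\bigr),\\
a(v,b')&=\bigl(v,\ b'+f(v)^k\varphi(v)a\bigr).
\end{align*}
For large $k$ these expressions are polynomial in $v$. They then define a polynomial extension of $V$ by the module $B\otimes\chi^k$, with open orbit $\Omega\times B$. The claim follows from Corollary \ref{cor:linear}.
\end{proof}

We are now ready for the main result.

\begin{thm}\label{thm:main}
Let $G=H_0\supseteq\dots\supseteq H_r$ be a chain in a connected group $G$. Assume that $H_r$ is reductive, or more generally that $\Ru(H_r)\subseteq\Ru(G)$, and let $K$ be a Levi subgroup of $H_r$. Then there is a unipotent extension $G\ltimes U$ that has a prehomogeneous affine representation with generic stabilizer $K$. Moreover, $(G\ltimes U)\times\GL_1$ has a prehomogeneous module with generic stabilizer $K$.
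\end{thm}

\begin{proof}
We claim that for every $i$, some unipotent extension $G_i$ of $G$ has a prehomogeneous affine representation with a generic stabilizer $\wt H_i$ such that $p(\wt H_i)=H_i$. For $i=0$, let $G$ act on a point. For the induction step, regard the $H_i$-module that defines $H_{i+1}$ as a module for $\wt H_i$. It is prehomogeneous with generic stabilizer $\wt H_i\cap p^{-1}(H_{i+1})$, and Lemma \ref{lem:step} provides $G_{i+1}$.

We have $p(\Ru(\wt H_r))=\Ru(H_r)\subseteq\Ru(G)$, and hence $\Ru(\wt H_r)\subseteq\Ru(G_r)$. Some Levi subgroup of $\wt H_r$ is mapped onto $K$ by $p$, and this map is injective because $\Ker p$ is unipotent. By Proposition \ref{prop:remove}, we obtain a prehomogeneous affine representation of a unipotent extension $G\ltimes U$ with a generic stabilizer $\wt K$ that is mapped isomorphically onto $K$. Both $K$ and $\wt K$ are Levi subgroups of $K\ltimes U$. So they are conjugate, and $K$ is a generic stabilizer as well. The last statement follows by homogenization.
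\end{proof}

\begin{cor}\label{cor:radical}
Let $L$ be a Levi subgroup of a connected group $G$. Then $G$ has a unipotent extension with an affine \'etale representation if and only if $L$ has one. The same holds for super-\'etale representations.
\end{cor}

\begin{proof}
A unipotent extension of $G$ is one of $L$. Conversely, let $L\ltimes U$ act with finite generic stabilizer $\Gamma$. Let $G$ act on $U$ through $L$. Then $G\ltimes U$ acts through its quotient $L\ltimes U$, and the generic stabilizer is an extension of $\Gamma$ with kernel $\Ru(G)$. Apply Proposition \ref{prop:remove}.
\end{proof}

\begin{rmk}
Tori have super-\'etale modules, so the corollary applies to all connected solvable groups. The extension is necessary in general by \cite{Benoist95}. Dekimpe and Igodt \cite{DI97} got around such examples by allowing polynomial actions. Here the action stays affine and the group is enlarged instead.
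\end{rmk}

\begin{rmk}\label{rem:G2}
Let $O$ be the space of imaginary complex octonions. The group $\G_2$ acts simply transitively on the orthonormal triples $(x,y,z)$ in $O$ with $z\perp xy$, and every orthonormal system of one or two vectors extends to such a triple, see \cite[Chapters 1 and 2]{SV00}. Fix one of the triples. Let $(g,t_1,t_2,t_3)\in H_0=\G_2\times\GL_1^3$ act on $O$ by $t_1g$. The stabilizer $H_1$ of $x$ acts on $x^\perp$ by $t_2g$. The stabilizer $H_2$ of $y$ in $H_1$ acts on $\langle x,y,xy\rangle^\perp$ by $t_3g$. In each case the non-isotropic vectors form an open orbit, and the stabilizer of $z$ in $H_2$ is $(\ZZ/2)^3$. So a unipotent extension of $\G_2\times\GL_1^4$ has an \'etale module.
\end{rmk}

\begin{rmk}
The group $\GL_2\times\GL_1$ acts on binary quadratic forms with a generic stabilizer isomorphic to the group $N$ of monomial matrices in $\GL_2$. Let $m=2k+1$. Let $N$ act on $\CC^2$ such that the transposition interchanges the coordinates and $\operatorname{diag}(s,t)$ acts by $\operatorname{diag}(s^{k+1}t^{-k},s^{-k}t^{k+1})$. The stabilizer of $(1,1)$ is the dihedral group of order $2m$. So this group is the generic stabilizer of an \'etale module for a unipotent extension of $\GL_2\times\GL_1^2$. Modules with generic stabilizer $S_n$, $n\leq5$, were used by Wright and Yukie \cite{WY92} to parametrize field extensions.
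\end{rmk}

\section{Generic stabilizers up to solvable extensions}\label{sec:classification}

An \emph{elementary step} replaces a reductive group $K$ by one of the following reductive subgroups:
\begin{enumerate}
\item[(a)] a Levi subgroup of $K_x$, where $W$ is an irreducible $K$-module and $x\in\PP W$ has an open orbit;
\item[(b)] the kernel of a surjective character $K\to\GL_1$.
\end{enumerate}
Every connected group is a solvable extension of its Levi subgroup. So condition (1) in the next theorem covers all prehomogeneous affine representations of connected groups, even if one only considers reductive $G$.

\begin{thm}\label{thm:classification}
For a reductive subgroup $K$ of a connected group $G$, the following statements are equivalent:
\begin{enumerate}
\item[\rm (1)] A solvable extension of $G$ has a prehomogeneous affine representation with a generic stabilizer $H$ such that $K$ is a Levi subgroup of $p(H)$.
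\item[\rm (2)] $K$ is obtained from a Levi subgroup of $G$ by finitely many elementary steps.
\item[\rm (3)] A solvable extension of $G$ has a prehomogeneous module with a generic stabilizer that $p$ maps isomorphically onto $K$.
\end{enumerate}
\end{thm}

\begin{proof}
It is clear that (3) implies (1).

Assume (2). Call a subgroup $J\subseteq G$ \emph{accessible} if, for some torus $T$, there is a chain in $G\times T$ whose last member projects isomorphically onto $J$. Let $J$ be accessible. The kernel of a surjective character of $J$ is the generic stabilizer of a one-dimensional module, so it is accessible. If $W$ is any $J$-module and $x\in\PP W$ has an open orbit, then $J_x$ is accessible, too. To see this, multiply all members of the chain by $\GL_1$, and append the stabilizer of a non-zero vector in the line $x$, where the new factor acts on $W$ by scalars. Applying this repeatedly to the homogenization of the action \eqref{eq:translation}, we find that the Levi subgroups of $J$ are accessible. Therefore $K$ is accessible, and (3) follows from Theorem \ref{thm:main} for the group $G\times T$.

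Assume (1), and let $G\ltimes R$ act on $V$ with $H$ the stabilizer of the point $o$ in the open orbit. We define affine subspaces and groups
\[
V=V_0\supset\dots\supset V_r=\{o\},\qquad G\ltimes R=H_0\supseteq\dots\supseteq H_r=H,
\]
such that $H_io$ is open in $V_i$. Given $V_i$ and $H_i$, choose a maximal proper $H_i$-submodule $D_i$ of the direction space of $V_i$, put $V_{i+1}=o+D_i$, and let $H_{i+1}$ be the stabilizer of $V_{i+1}$ in $H_i$. Next choose Levi subgroups $L_i$ of $H_i$ with $L_r\subseteq\dots\subseteq L_0$ and $p(L_r)=K$. Put $K_i=p(L_i)$. Then $K_0$ is a Levi subgroup of $G$, and we show that at most two elementary steps lead from $K_i$ to $K_{i+1}$.

Let $W=V_i/D_i$, and let $w\in W$ be the image of $o$. Its $H_i$-orbit is open, and its stabilizer is $H_{i+1}$. The direction space of $W$ is irreducible, so $\Ru(H_i)$ acts on $W$ by translations. These translations form a submodule. Hence $\Ru(H_i)$ acts transitively or trivially. In the first case, $H_i=H_{i+1}\Ru(H_i)$ and $L_{i+1}=L_i$.

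In the second case, we take a fixed point of the reductive group $L_i$ as the origin. Then $W$ is an irreducible prehomogeneous $L_i$-module, and $L_{i+1}$ is a Levi subgroup of $(L_i)_w$. The connected group $G$ acts trivially on the torus $T=R/\Ru(R)$, so we may view $L_i$ as a subgroup of $K_i\times T$. The central subgroup $Z=L_i\cap T$ acts on $W$ by a character, which extends to a character $\theta$ of $T$. Thus $W\otimes\theta^{-1}$ is an irreducible module for $K_i=L_i/Z$, and the point $x=[w]$ of its projective space has an open orbit.

The group $(L_i)_x$ acts on the line $x$ by a character $\alpha$ with kernel $(L_i)_w$. Since the orbit of $w$ is open, $\alpha$ is surjective. If $\alpha(Z)=\GL_1$, then $p((L_i)_w)=(K_i)_x$, and $K_{i+1}$ arises by a step (a). Otherwise $\alpha(Z)$ has finite order $m$. Then $\alpha^m$ is a surjective character of $(K_i)_x$ with kernel $p((L_i)_w)$. In this case, $K_{i+1}$ is the kernel of $\alpha^m$ on any Levi subgroup of $(K_i)_x$ that contains $K_{i+1}$, so it arises by a step (a) followed by a step (b).
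\end{proof}

\begin{cor}
A connected group $G$ has a solvable extension with an \'etale module if and only if elementary steps lead from a Levi subgroup of $G$ to a finite group.
\end{cor}

\begin{rmk}
For super-\'etale modules, the steps must lead to the trivial group. This happens if and only if a maximal connected semisimple subgroup $S$ of $G$ is a product of groups $\SL_n$ and $\Sp_n$. Indeed, $S$ is not changed by solvable extensions, and it has this form for groups with a super-\'etale module by \cite[Lemma 2]{Popov13} and the classification of special groups recalled there. Conversely, steps (b) lead from a Levi subgroup of $G$ to $S$. A step (a) for the standard module, followed by a step (b), leads from $\SL_n$ to $\SL_{n-1}$ and from $\Sp_n$ to $\Sp_{n-1}$.
\end{rmk}

\section{Non-existence of \'etale modules for reductive groups with exceptional factors}\label{sec:exceptional}

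For reductive groups, the conclusion of Remark \ref{rem:G2} fails, no matter which other factors are added.

\begin{thm}\label{thm:exceptional}
Let $G$ be a connected reductive group with a simple factor of type $\G_2$, $\F_4$, $\E_6$, $\E_7$ or $\E_8$. Then every prehomogeneous $G$-module has a generic stabilizer of positive dimension. In particular, $G$ has no \'etale module.
\end{thm}

Following the factor through a sequence of stabilizers, as was done for $\F_4$ and $\E_8$ in \cite{BGM19}, leads to non-reductive groups, for which the statement is false. Instead, we enlarge the factor to a product of special linear groups. Let $Q$ be a simply connected simple group of exceptional type. We need two known facts.
\begin{enumerate}
\item[(SK)] Let $A$ be a non-trivial irreducible $Q$-module of dimension $n$, and let $Q$ have a dense orbit on $\Gr_k(A)$, where $0<k<n$. Then either $(Q,n)$ is $(\G_2,7)$ or $(\E_6,27)$ and $\min(k,n-k)\leq2$, or $(Q,n)=(\E_7,56)$ and $\min(k,n-k)=1$.
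\item[(D)] A proper connected subgroup of $\SL_m$ that acts irreducibly on $\CC^m$ has dimension at most $m(m+1)/2$.
\end{enumerate}
In (SK) we may assume $k\leq n/2$ by duality. Then $(Q\times\GL_k,A\otimes\CC^k)$ is a reduced irreducible prehomogeneous module, and the statement is read off from \cite[\S7]{SK77}. Fact (D) is a consequence of Dynkin's classification of maximal subgroups \cite{Dynkin52}.

\begin{prop}\label{prop:overgroup}
Let $A_1,\dots,A_l$ be non-trivial irreducible $Q$-modules, and let $K$ be a closed subgroup of $P=\SL(A_1)\times\dots\times\SL(A_l)$. If the $Q$-orbit of the base point in $P/K$ is dense, then the stabilizer of this point in $Q$ has positive dimension.
\end{prop}

\begin{proof}
We may assume that $K$ is connected. By hypothesis,
\begin{equation}\label{eq:codim}
\dim P/K\leq\dim Q.
\end{equation}
If $K$ preserves a subspace of dimension $k$ in $A_i$, then $P/K$ maps onto $\Gr_k(A_i)$, and (SK) applies. Choose a composition series of each $A_i$ under $K$. It has exactly one factor $C_i$ of dimension $m_i>2$, and $C_i=A_i$ except possibly for the modules listed in (SK). So $m_i\geq23$ if $Q\neq\G_2$, and $m_i\geq54$ if $Q=\E_7$.

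For $Q=\G_2$ we claim that $m_i\geq5$. Otherwise $\dim A_i=7$, and $K$ preserves a flag $F\subset F'$ with $\dim F'/F=m_i\in\{3,4\}$. So $Q$ has a dense orbit on the flags of this type. The invariant quadratic form on $A_i$ gives a dominant $Q$-equivariant rational map $(F,F')\mapsto F+F'^\perp$ from this flag variety to $\Gr_{7-m_i}(A_i)$. This contradicts (SK).

Let $P'\supseteq K$ be the stabilizer in $P$ of all the chosen composition series. It maps onto $\prod_i\PGL(C_i)$. By \eqref{eq:codim}, the image of $K$ in this product has codimension at most
\[
e=\dim Q-\dim P/P'.
\]
We have $m_i(m_i-1)/2-1>e$ for all $i$. For $Q\neq\G_2$, the left side is at least $252$. For $Q=\G_2$ and $m_i\geq7$, it is at least $20$. In the remaining case it is at least $9$, whereas $\dim P/P'\geq6$ and $e\leq8$. So by (D), the group $K$ maps onto each $\PGL(C_i)$. A proper subgroup of the product with this property identifies two factors, and thus has codimension at least $m_i^2-1>e$ for some $i$. Therefore $K$ maps onto the whole product.

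It follows that a Levi subalgebra of the Lie algebra $\mathfrak k$ of $K$ has simple ideals $\mathfrak s_i$, where $\mathfrak s_i$ acts as $\mathfrak{sl}(C_i)$ on $C_i$ and trivially on $C_j$ for $j\neq i$. These ideals also act trivially on all composition factors of dimension at most $2$. By complete reducibility, we can write $A_i=C_i\oplus D_i$ such that $\mathfrak s_i=\mathfrak{sl}(C_i)\subseteq\mathfrak{sl}(A_i)$.

Under $\bigoplus_i\mathfrak s_i$, the spaces $\Hom(D_i,C_i)$ and $\Hom(C_i,D_i)$ are isotypic components of the Lie algebra $\mathfrak p$ of $P$. So $\mathfrak k$ meets them in
\[
\Hom(D_i/D_i',C_i)\quad\text{and}\quad\Hom(C_i,D_i'')
\]
for certain subspaces $D_i',D_i''\subseteq D_i$. These two spaces, their bracket and $\mathfrak{sl}(C_i)$ span all traceless endomorphisms of $A_i$ that vanish on $D_i'$ and have image in $C_i\oplus D_i''$. Put
\[
a_i=\dim D_i'+\dim D_i/D_i'',\qquad a=a_1+\dots+a_l.
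\]
Then $\mathfrak k$ contains the annihilator in $\mathfrak p$ of a tuple of $a$ vectors, each lying in a module $A_i$ or $A_i^*$ with $D_i\neq0$. Moreover, \eqref{eq:codim} implies
\[
a_1m_1+\dots+a_lm_l\leq\dim\mathfrak p/\mathfrak k\leq\dim Q.
\]

It remains to check that the $Q$-orbit of the tuple has dimension less than $\dim Q$. For $\F_4$ and $\E_8$ we have $a=0$. For $\E_7$ we have $a\leq2$, and $2\cdot56<133$. For $\G_2$ we have $a\leq2$, and the invariant quadratic form shows that orbits in $\CC^7\oplus\CC^7$ have dimension less than $14$. For $\E_6$ we have $a\leq3$, and we may assume $a=3$. Two of the three vectors, say $x$ and $y$, lie in isomorphic modules. Let $\nu$ be the invariant cubic form. Its values at the three vectors, together with the polarization $\nu(x,x,y)$, are four invariants. They are algebraically independent, since by their multidegrees a relation would make $\nu(x,x,y)^3$ proportional to $\nu(x)^2\nu(y)$, whereas $\nu$ is irreducible. So all orbits have dimension at most $81-4<78$.
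\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exceptional}]
After passing to a finite cover, we have $G=Q\times G'$. A prehomogeneous $G$-module $V$ decomposes as
\[
V=V^Q\oplus(A_1\otimes V_1)\oplus\dots\oplus(A_l\otimes V_l),
\]
with non-trivial irreducible $Q$-modules $A_i$ and $G'$-modules $V_i$. So the action of $G$ factors through an action of $P\times G'$, where $P$ is as in Proposition \ref{prop:overgroup}. Let $o$ be a point in the open $G$-orbit, and let $K$ be the projection to $P$ of its stabilizer in $P\times G'$. The morphism
\[
(P\times G')o\longrightarrow P/K,\qquad (s,g')o\longmapsto sK,
\]
is surjective, and it maps the dense subset $Go$ onto the $Q$-orbit of the base point. So this orbit is dense. By Proposition \ref{prop:overgroup}, infinitely many $q\in Q$ have their image in $K$. For each of them there is a $g'\in G'$ with $(q,g')o=o$. Hence $G_o$ is infinite.
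\end{proof}

The group $\GL_n$ has an \'etale module, and so do the groups $\Sp_n\times\GL_{2n-1}\times\dots\times\GL_1$ and $\SO_n\times\GL_{n-1}\times\dots\times\GL_1$ by \cite[Section 2]{BGM19}. We conclude:

\begin{cor}
The simple Lie algebras that occur as ideals in the Lie algebras of reductive groups with \'etale modules are exactly those of classical type.
\end{cor}

\end{document}
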